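\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{main}{Main Theorem}
\newtheorem*{beck}{Beck's Theorem for Hyperplanes}
\newtheorem*{sztr}{Szemer\'edi--Trotter Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Sharp forms of the theorems of Melchior and Beck in high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple real-representable matroid of rank $k+1$ on $n$ points, in which no hyperplane has more than $n/k^{10}$ points. We prove that, as $k\to\infty$, the average hyperplane-size in $M$ is at most $k+1+o(1)$, and $M$ has at least $(1-o(1))\frac{1}{k+1}\binom nk$ hyperplanes. Both bounds are best possible. They determine, asymptotically in the rank, the constants in the high-dimensional versions of Melchior's theorem and Beck's theorem. For complex-representable matroids we bound the average by $k+2+o(1)$. The main step is to show that almost every set of $k-1$ points is a flat. This rests on an entropy argument which finds a large flat of low rank in any complex configuration with many circuits.
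\end{abstract}

\maketitle

\section{Introduction}

The lines spanned by a finite non-collinear set in the real plane contain, on average, fewer than three of its points. This theorem of Melchior \cite{Melchior} has a companion due to Beck \cite{Beck}: a set of $n$ points spans $\Omega(n^2)$ lines unless a large proportion of it is collinear. Beck extended his theorem to every dimension.

\begin{beck}[\cite{Beck}]
For each $k\ge2$ there are $\epsilon_k,\gamma_k>0$ with the following property. A simple rank-$(k+1)$ real-representable matroid on $n$ points, whose hyperplanes all have fewer than $\epsilon_kn$ points, has at least $\gamma_kn^k$ hyperplanes.
\end{beck}

The extension of Melchior's theorem is recent. Campbell, Geelen and Kroeker \cite{CGK} treated planes. Campbell, Kroeker and Lund, building also on work of Do \cite{Do} and Lund \cite{Lund}, then treated hyperplanes in every rank.

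\begin{theorem}[\cite{CKL}]
For each $k\ge2$ there is a constant $C_k$ with the following property. If the average hyperplane-size in a rank-$(k+1)$ real-representable matroid exceeds $C_k$, then there are at most $k-1$ lines such that every hyperplane contains one of them.
\end{theorem}

These results do not say what takes the place of Melchior's number three. Every hyperplane has at least $k$ points, while the constant $C_k$ obtained in \cite{CKL} involves a factor $2^{k(k-1)}$. If every $k$ points are independent, then Melchior's theorem, applied to all rank-$3$ contractions, bounds the average by $k+1$. In general, contraction creates parallel classes and this argument fails. So does the bound: every hyperplane of $M(K_{k+2})$ has at least $k^2/4$ points.

We show that in high rank a hypothesis of Beck's type is enough to recover the bound $k+1$. Call a simple rank-$(k+1)$ matroid on $n$ points \emph{spread} if each of its hyperplanes has at most $n/k^{10}$ points. Such a matroid may still have arbitrarily long lines, as a large cubical grid does. In the statements below, error terms refer to the limit $k\to\infty$ and are uniform in $M$ and $n$.

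\begin{main}
Let $M$ be a spread rank-$(k+1)$ real-representable matroid on $n$ points. Then
\begin{enumerate}
\item the average hyperplane-size in $M$ is at most $k+1+O(k^{-1/2})$, and
\item $M$ has at least $(1-o(1))\frac1{k+1}\binom nk$ hyperplanes.
\end{enumerate}
Moreover, for each fixed $\alpha>0$, if the average hyperplane-size is at least $k+\alpha$, then all but $o\big(\binom nk\big)$ of the $k$-subsets of $M$ span a hyperplane with exactly $k+1$ points.
\end{main}

Both bounds are attained, up to the error terms, by the examples in Section 1.1. In particular, when $\epsilon_k\le k^{-10}$, the best constant in Beck's Theorem for Hyperplanes is
\[
\gamma_k=\frac{1+o(1)}{(k+1)!}.
\]

Over the complex numbers the same proof works, with Hirzebruch's inequality \cite{Hirzebruch} in place of Melchior's. We do not know whether the resulting bounds are sharp.

\begin{theorem}\label{complex}
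A spread rank-$(k+1)$ complex-representable matroid on $n$ points has average hyperplane-size at most $k+2+O(k^{-1/4})$, and has at least $(1-o(1))\binom nk/\binom{k+2}2$ hyperplanes.
\end{theorem}

Both theorems depend on the following result, which says that parallel classes almost never arise in rank-$3$ contractions.

\begin{theorem}\label{clean}
In a spread rank-$(k+1)$ complex-representable matroid on $n$ points, all but $o\big(\binom n{k-1}\big)$ of the $(k-1)$-subsets are independent flats.
\end{theorem}

The remainder of this section gives the extremal examples and states the theorem on circuits that drives the proof. Its two parts are proved in Sections 2 and 3. In Section 4 we deduce Theorem \ref{clean}, and in Section 5 the Main Theorem and Theorem \ref{complex}.

\subsection{Extremal configurations}

The following examples are the cyclic subgroups of rational acnodal curves studied by Lin and Swanepoel \cite{LS}. For $k=2$ they appear in the orchard problem \cite{GT}.

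\begin{proposition}\label{example}
For fixed $k\ge2$ and $n\to\infty$, there is a simple rank-$(k+1)$ real-representable matroid on $n$ points with $\frac1{k+1}\binom nk+O_k(n^{k-1})$ hyperplanes of size $k+1$, with $O_k(n^{k-1})$ hyperplanes of size $k$, and with no others.
\end{proposition}

\begin{proof}
For $t\in\{0,\pi/n,\dots,(n-1)\pi/n\}$, take the vector
\[
v(t)=(\cos^{k-1}t,\ \cos^{k-2}t\sin t,\ \dots,\ \sin^{k-1}t,\ \sin^{k+1}t).
\]
Any $k$ of these vectors are independent, by Vandermonde's determinant. Given distinct $t_1,\dots,t_k$, put $t_0=-t_1-\dots-t_k$. The coefficients of $e^{\pm i(k+1)t}$ in $\prod_{j=0}^k\sin(t-t_j)$ agree with those in $\sin^{k+1}t$. Hence this product is a linear combination of the coordinates of $v(t)$. The hyperplane through $v(t_1),\dots,v(t_k)$ therefore consists of the points with parameters $t_0,\dots,t_k$ modulo $\pi$. These parameters are distinct for all but $O_k(n^{k-1})$ choices.
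\end{proof}

We have not optimized the exponent $10$, but it cannot be replaced by a number less than $1$. Fix $0<\alpha<1$, take the direct sum of $m=\lceil k^{2-\alpha}\rceil$ copies of a very large rank-$3$ example from Proposition \ref{example}, and truncate to rank $k+1$. No hyperplane contains more than a proportion $k/m$ of the points. Almost every hyperplane consists, for some $j$, of $j$ three-point lines and $k-2j$ single points from different summands, and so has size $k+j$. The ratio of the counts for $j+1$ and for $j$ is asymptotic to
\[
\frac{(k-2j)(k-2j-1)}{6(j+1)(m-k+j+1)},
\]
so the average hyperplane-size is $k+\Omega(k^\alpha)$.

\subsection{Counting circuits}

For $q\ge2$, a \emph{$q$-system} in a matroid is a set of tuples $(x_0,\dots,x_q)$, each of which lists a circuit with $q+1$ elements. It has \emph{codegree at most $\Delta$} if fixing any $q$ coordinates leaves at most $\Delta$ choices for the remaining one.

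\begin{theorem}\label{circuits}
The following hold for every complex-representable matroid $M$ with at most $n$ elements.
\begin{enumerate}
\item Let $L\ge1$. If $M$ has a $2$-system of codegree $1$ with at least $e^{-L}n^2$ tuples, then it has a flat of rank at most $CL^C$ with at least $e^{-20L/9}n$ elements. Here $C$ is an absolute constant.
\item Let $\beta>0$. There are $q$ and $L_0$, depending only on $\beta$, such that the following holds for $L\ge L_0$. If $M$ has a $q$-system of codegree at most $e^L$ with at least $e^{-L}n^q$ tuples, then it has a flat of rank at most $\beta L$ with at least $e^{-L^3}n$ elements.
\end{enumerate}
\end{theorem}

In the setting of (1), the design-matrix method of Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY} and Dvir, Saraf and Wigderson \cite{DSW} gives a large flat of rank $O(e^L)$; see Kroeker and Lund \cite{KL} for related sharp bounds on lines. We need a much smaller rank. Part (1) is a projective analogue, with a weaker rank bound, of the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. We borrow from their work the idea of studying an optimizer of an entropy functional, and from \cite{BDWY} the idea of rescaling the vectors.

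Here is how Theorem \ref{circuits} leads to Theorem \ref{clean}. Choose $k$ random points, and consider the other points in their span. Part (1) and the Szemer\'edi--Trotter Theorem show that there are usually boundedly many of these. Part (1) also shows that their fundamental circuits are not short, and part (2) that they are not of intermediate length. Each of them therefore depends on almost all of the $k$ chosen points. Removing one chosen point at random removes all of them from the span.

\subsection{Terminology}

We use the matroid terminology of \cite{Oxley}. A \emph{point} is a rank-$1$ flat and a \emph{line} is a rank-$2$ flat. The \emph{nullity} of a set is its cardinality minus its rank, and $\cH(M)$ is the set of hyperplanes of $M$.

Logarithms are natural. We write $\ent$ for Shannon entropy, $\mathbf I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. For a random vector $V$, we put $\|V\|=(\E|V|^2)^{1/2}$. For a tuple $X$ and a set $A$ of indices, $X_A$ is the corresponding subtuple.

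\section{Optimal distributions on circuits}

In this section and the next, $M$ is a matroid with at most $n$ elements and a fixed complex representation, and $\cE$ is a non-empty $q$-system in $M$ of codegree at most $\Delta$. We do not assume that $M$ is simple.

Let $X=(X_0,\dots,X_q)$ be a random tuple of $\cE$, with law $P$ and marginals $P_0,\dots,P_q$. For $0<\eta\le1$, define
\[
\theta=\frac{q-\eta}{q+1},\qquad h=\frac1{q+1}\sum_{i=0}^q\ent(X_i),\qquad
\Phi_\eta(P)=\ent(X)-(q-\eta)h-\eta\log n.
\]
We call $P$ \emph{$\eta$-optimal} if it maximizes $\Phi_\eta$ among all laws on $\cE$. Such a law exists by compactness. Since $h\le\log n$, we have $\Phi_\eta\ge\Phi_1$. If $|\cE|\ge e^{-L}n^q$, then the uniform law has $\Phi_1\ge-L$.

The \emph{flat of $P$} is the closure of the set of elements that occur in $X$ with positive probability. It has at least $e^h$ elements. Let $\kappa\ge0$ be the average of $\sum_{i\in A}\ent(X_i)-\ent(X_A)$ over the $q$-subsets $A$ of $\{0,\dots,q\}$. For each such $A$ we have $\ent(X)\le\ent(X_A)+\log\Delta$. Averaging gives, for every law $P$,
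\begin{equation}\label{budget}
\kappa+\eta(\log n-h)\le\log\Delta-\Phi_\eta(P).
\end{equation}
Thus the flat of an optimal law is large, and our task is to bound its rank. We begin with the consequences of optimality. The passage from (1) to (2) below is the usual duality for Brascamp--Lieb inequalities \cite{CCE}.

\begin{lemma}\label{optimal}
Let $P$ be $\eta$-optimal.
\begin{enumerate}
\item If $P'$ is a law whose support lies in that of $P$, then
\[
\theta\sum_iD(P_i'\|P_i)\le D(P'\|P)\qquad\text{and}\qquad\Phi_\eta(P')\ge\Phi_\eta(P)-D(P'\|P).
\]
\item For non-negative functions $f_0,\dots,f_q$, we have $\E\prod_if_i(X_i)^\theta\le\prod_i(\E f_i(X_i))^\theta$.
\item If $\Phi_\eta(P)\ge-L$ and $\Delta\le e^L$, then, for $i\ne j$ and any set $B$ of pairs of elements,
\[
\Pr\big((X_i,X_j)\in B\big)\le e^{2L}\big((P_i\times P_j)(B)\big)^{\theta(q-1)/q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
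By Lagrange multipliers, $\theta\sum_i\log P_i(x_i)-\log P(x)$ is constant on the support of $P$. Taking expectations identifies the constant, so that on the support
\begin{equation}\label{product}
P(x)=e^{-\Phi_\eta(P)}n^{-\eta}\prod_iP_i(x_i)^\theta.
\end{equation}
Take logarithms in (\ref{product}) and average with respect to $P'$. This gives
\[
\Phi_\eta(P')=\Phi_\eta(P)-D(P'\|P)+\theta\sum_iD(P_i'\|P_i).
\]
Both inequalities in (1) follow, the first because $\Phi_\eta(P')\le\Phi_\eta(P)$.

For (2), let $Z$ be the left-hand side. We may assume that $Z>0$, and we put $P'(x)=Z^{-1}P(x)\prod_if_i(x_i)^\theta$. By (1) and Jensen's inequality,
\begin{align*}
\log Z&=\theta\sum_i\E_{P'_i}\log f_i-D(P'\|P)\\
&\le\theta\sum_i\big(\E_{P'_i}\log f_i-D(P_i'\|P_i)\big)\le\theta\sum_i\log\E_{P_i}f_i.
\end{align*}

For (3), let $\cE'$ be the set of tuples in $\cE$ with $(x_i,x_j)\in B$. Since $\eta/q+(q+1)\theta/q=1$, H\"older's inequality gives
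\[
\sum_{x\in\cE'}\prod_lP_l(x_l)^\theta\le|\cE|^{\eta/q}\prod_{s=0}^q\Big(\sum_{x\in\cE'}\prod_{l\ne s}P_l(x_l)\Big)^{\theta/q}.
\]
Here $|\cE|\le\Delta n^q$. Each inner sum is at most $\Delta$, and is at most $\Delta\cdot(P_i\times P_j)(B)$ when $s\notin\{i,j\}$. Now apply (\ref{product}).
\end{proof}

We next bring in the representation. A \emph{scaling} assigns to each index $i$ and each element $x$ a non-zero multiple $u_i(x)$ of the vector representing $x$. Given a scaling, fix for each tuple of $\cE$ a relation
\[
\sum_i\alpha_iu_i(x_i)=0\qquad\text{with}\qquad\max_i|\alpha_i|=1.
\]
The coefficients $\alpha_i$ are then functions of $X$. The scaling is \emph{balanced} for $P$ if
\[
\Pr\big(|\alpha_i|\ge\tfrac12\ \big|\ X_i=x\big)\ge\frac1{2(q+1)}\qquad\text{whenever }P_i(x)>0.
\]

\begin{lemma}\label{scaling}
Every law on $\cE$ has a balanced scaling.
\end{lemma}

\begin{proof}
Start with any scaling. Its coefficients are non-zero, since the tuples are circuits. Let $\omega=\log_2(2q+2)$. For real functions $s_0,\dots,s_q$, put $Y_i=\omega\log|\alpha_i|+s_i(X_i)$, and consider
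\[
\E\Big[\log\sum_ie^{Y_i}-\frac1{q+1}\sum_iY_i\Big].
\]
This depends only on the random variables $Y_i-Y_0$, which range over a finite-dimensional affine space, and it tends to infinity with them. It therefore has a minimum.

At the minimum, put $\pi_i=e^{Y_i}/\sum_je^{Y_j}$. Differentiating in $s_i(x)$ gives $\E[\pi_i\mid X_i=x]=1/(q+1)$. Hence, given $X_i=x$, we have $\pi_i\ge1/(2q+2)$ with probability at least $1/(2q+2)$. Multiply each $u_i(x)$ by $e^{-s_i(x)/\omega}$. The new coefficients satisfy $|\alpha_i|^\omega\ge\pi_i$, so the new scaling is balanced.
\end{proof}

Suppose that the flat of $P$ has rank at least $N+q+1$, where $N\ge1$, and fix a scaling. There is a linear map from the span of this flat onto $\C^N$ which kills the $q+1$ vectors $\E u_i(X_i)$. Composing it with a suitable automorphism of $\C^N$, we can arrange that the images $V_i$ of the $u_i(X_i)$ satisfy
\begin{equation}\label{normal}
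\sum_i\alpha_iV_i=0,\qquad\E V_i=0,\qquad\frac1{q+1}\sum_i\E|\langle V_i,w\rangle|^2=|w|^2\quad(w\in\C^N).
\end{equation}
We call $(V_0,\dots,V_q)$ an \emph{$N$-dimensional model} of the scaling. Note that $V_i$ is a function of $X_i$. Define
\[
m(t)=\max_i\ \sup_{|w|=1}\ \Pr\big(|\langle V_i,w\rangle|\ge t\big).
\]

\begin{lemma}\label{tails}
Let $P$ be $\eta$-optimal, with $\theta\ge0.51$, $\Phi_\eta(P)\ge-L$ and $\Delta\le e^L$. There are $c,C>0$, depending only on $q$, such that every $N$-dimensional model of a balanced scaling satisfies
\begin{enumerate}
\item $m(t)\le C\exp(-t^c)$ for all $t>0$, and $\E|V_i|^8\le CN^4$ for all $i$; and
\item $e^{2L}\,m(c\sqrt N)^{\theta(q-1)/q}\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the linear relation in (\ref{normal}), for every $w$,
\begin{equation}\label{partner}
|\alpha_i|\ge\tfrac12\quad\Longrightarrow\quad\max_{j\ne i}|\langle V_j,w\rangle|\ge\frac{|\langle V_i,w\rangle|}{2q}.
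\end{equation}
Let $|w|=1$ and $a=\Pr(|\langle V_i,w\rangle|\ge2qt)$. Using balance, (\ref{partner}), and Lemma \ref{optimal}(2) with two indicator functions, we obtain
\[
\frac a{2(q+1)}\le q\big(a\,m(t)\big)^{0.51}.
\]
Hence $m(2qt)\le C'm(t)^{51/49}$, where $C'$ depends only on $q$. Also $m(t)\le(q+1)/t^2$ by (\ref{normal}). So there is $t_0=t_0(q)$ such that $m(t)\le1/e$ and $m(2qt)\le m(t)^{1.02}$ for all $t\ge t_0$. It follows that $m((2q)^jt_0)\le\exp(-1.02^j)$ for all $j\ge0$, which gives the tail bound. Each coordinate of $V_i$ therefore has bounded eighth moment, and Minkowski's inequality completes the proof of (1).

For (2), choose $i$ with $\E|V_i|^2\ge N$. By (1), the Paley--Zygmund inequality and balance, the event that $|V_i|^2\ge N/4$ and $|\alpha_i|\ge\frac12$ has probability $\Omega_q(1)$. Apply (\ref{partner}) with $w=V_i/|V_i|$. For some $j\ne i$, the event
\[
V_i\ne0\qquad\text{and}\qquad\big|\langle V_j,V_i/|V_i|\rangle\big|\ge\frac{\sqrt N}{4q}
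\]
then has probability $\Omega_q(1)$. If $X_i$ and $X_j$ were independent, its probability would be at most $m(\sqrt N/(4q))$. Now use Lemma \ref{optimal}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuits}(1)]
Take $q=2$, $\Delta=1$ and $\eta=9/20$, so that $\theta=31/60>0.51$. Let $P$ be $\eta$-optimal. By (\ref{budget}), its flat has at least $e^{-20L/9}n$ elements. If this flat has rank $N+3$ with $N\ge1$, then Lemma \ref{scaling} and the two parts of Lemma \ref{tails} give $(c\sqrt N)^c=O(L)$.
\end{proof}

\section{Long circuits}

We prove Theorem \ref{circuits}(2) by reducing it to circuits whose coefficients are nearly equal. That case is treated first. In this section, asymptotic notation refers to $L\to\infty$ with $q$ fixed.

We will use the following standard inequality. If $Q$ and $Q'$ are laws on a finite set and $g$ is a real function, then
\begin{equation}\label{hellinger}
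|\E_Qg-\E_{Q'}g|^2\le2D(Q\|Q')\big(\E_Qg^2+\E_{Q'}g^2\big).
\end{equation}
It follows from the Cauchy--Schwarz inequality and the bound $\sum_x(\sqrt{Q(x)}-\sqrt{Q'(x)})^2\le D(Q\|Q')$.

\begin{lemma}\label{equal}
Let $q\ge e^{100}$, and let $L$ be sufficiently large in terms of $q$. Suppose that $\Delta\le e^L$ and that some law on $\cE$ has $\Phi_1\ge-L$. Suppose also that there is a scaling for which every tuple of $\cE$ satisfies a relation
\[
\sum_i(1+\xi_i)u_i(x_i)=0\qquad\text{with}\qquad\max_i|\xi_i|\le L^{-10}.
\]
Then $M$ has a flat of rank at most $50L/\log q$ with at least $e^{-2L^2}n$ elements.
\end{lemma}

\begin{proof}
Let $\eta=1/L$, and let $P$ be $\eta$-optimal. By (\ref{budget}), we have $\kappa\le2L$, and the flat of $P$ has at least $e^{-2L^2}n$ elements. Let $r$ be its rank. We may assume that $r>q+1$. Put $N=\min\{r-q-1,\lfloor L\rfloor\}$, and take an $N$-dimensional model of the given scaling, which is clearly balanced. By Lemma \ref{tails} and (\ref{normal}),
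\begin{equation}\label{nearzero}
\E|V_i|^8=O(L^4)\qquad\text{and}\qquad\|V_0+\dots+V_q\|=O(L^{-9}).
\end{equation}
What matters in the next claim is that its constant does not depend on $q$.

\begin{claim}\label{transport}
For every index $i$ and set of indices $A$, we have $\|\E[V_i\mid X_A]\|^2\le20\,\mathbf I(X_i;X_A)+1$.
\end{claim}

\begin{proof}[Proof of claim]
Put $U=X_A$, $w=\E[V_i\mid U]$ and $I_0=\mathbf I(X_i;U)$. Since $\|w\|^2\le(q+1)L$, we may assume that $I_0=O(L)$. We may also assume that $\|w\|\ge1$. Choose an integer $t$ with $L^4\le q^t<qL^4$.

Define a Markov chain $(i_s,Y_s)$, for $0\le s\le t$, starting from $(i_0,Y_0)=(i,X_i)$. At step $s$, draw a fresh tuple from $P$ conditioned on having $Y_s$ in position $i_s$. Independently choose $i_{s+1}\ne i_s$ uniformly, and let $Y_{s+1}$ be the entry of the fresh tuple in position $i_{s+1}$. The indices are independent of $U$. Given the indices, every fresh tuple has law $P$.

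Let $I_s=\mathbf I(Y_s;U\mid i_0,\dots,i_s)$. Given $U,i_0,\dots,i_s$, the fresh tuple at step $s$ has a law $P'$ with $D(P'\|P)=D(P'_{i_s}\|P_{i_s})$. Lemma \ref{optimal}(1) gives
\[
\sum_{j\ne i_s}D(P_j'\|P_j)\le\frac{1-\theta}\theta D(P'_{i_s}\|P_{i_s}).
\]
Averaging, we get
\[
I_{s+1}\le\frac{1+\eta}{q(q-\eta)}I_s\le\frac{1+3\eta}{q^2}I_s.
\]
As $t=O(\log L)$, it follows that
\begin{equation}\label{decay}
I_t\le2q^{-2t}I_0=O(L^{-7}).
\end{equation}

Let $W_s$ be the vector of the model that corresponds to $Y_s$ in position $i_s$. Then $\E\langle W_s+qW_{s+1},w\rangle=\E\langle\Sigma_s,w\rangle$, where $\Sigma_s$ is the sum of the $q+1$ vectors of the fresh tuple. By (\ref{nearzero}), this is $O(L^{-8})$. Writing $f=\operatorname{Re}\langle W_t,w\rangle$, we deduce that
\begin{equation}\label{eigen}
\|w\|^2=\E\langle W_0,w\rangle=(-q)^t\,\E f+O(L^{-4}).
\end{equation}

Let $\E'$ denote expectation when $U$ is made independent of $(i_0,\dots,i_t,Y_t)$. The relative entropy of the true joint law with respect to this product law is $I_t$. The index $i_t$ takes each value with probability at most $1/q$, so (\ref{normal}) gives $\E'f=0$ and $\E'f^2\le2\|w\|^2$. By (\ref{nearzero}), both $\E f^4$ and $\E'f^4$ are $O(L^4)$. Applying (\ref{hellinger}) to $f^2$ gives $\E f^2\le2\|w\|^2+o(1)$. Applying it to $f$ then gives
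\[
|\E f|^2\le2I_t\big(4\|w\|^2+o(1)\big).
\]
With (\ref{decay}) and (\ref{eigen}), this yields $\|w\|^2\le(16+o(1))I_0$.
\end{proof}

Let $1\le j\le q-1$. Choose a $j$-set $A$ of indices uniformly, and then an index $i\notin A$ uniformly. Let $\mu_j$ be the average of $\mathbf I(X_i;X_A)$ over these choices. By the chain rule, $\kappa=\mu_1+\dots+\mu_{q-1}$.

The average of $\|V_l\|^2$ over $l$ is $N$. By (\ref{nearzero}), the average of $\E\langle V_l,V_{l'}\rangle$ over $l\ne l'$ is $-N/q+o(1)$. Hence the average over $A$ of $\|\sum_{l\in A}V_l\|^2$ is $Nj(q+1-j)/q+o(1)$. Also by (\ref{nearzero}),
\[
\Big\|\sum_{i\notin A}\E[V_i\mid X_A]+\sum_{l\in A}V_l\Big\|=O(L^{-9}).
\]
Claim \ref{transport} and the Cauchy--Schwarz inequality now give
\[
20\mu_j+1\ge\frac{Nj}{q(q+1-j)}-o(1).
\]
Summing over $j$, we get $41L\ge N(\log q-2)$. Thus $N\le42L/\log q<\lfloor L\rfloor$, and so $r=N+q+1\le50L/\log q$.
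\end{proof}

The next lemma supplies circuits in which many coefficients have comparable size.

\begin{lemma}\label{comparable}
Let $q\ge10$ and $\beta>0$, and let $L$ be sufficiently large in terms of $q$ and $\beta$. Let $P$ be $1$-optimal, with $\Phi_1(P)\ge-L$ and $\Delta\le e^L$. If the flat of $P$ has rank greater than $\beta L$, then every balanced scaling satisfies
\[
\Pr\Big(\sum_i|\alpha_i|^2>\frac q{40}\Big)\ge e^{-15L}.
\]
\end{lemma}

\begin{proof}
Suppose not, and take a model of dimension $N=\lceil\beta L/2\rceil$. Put $R=5L$. Fix a unit vector $w$, and let $Z_i=|\langle V_i,w\rangle|^2$ and $T_i(\lambda)=\min\{\lambda Z_i,R\}$ for $\lambda>0$.

\begin{claim}\label{improve}
If $\E e^{T_j(\lambda)}\le K$ for all $j$, then $\Pr(T_i(\lambda)\ge y)\le C(q,K)e^{-3y}$ for all $i$ and all $y\ge0$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $y\le R$. If $|\alpha_i|\ge\frac12$ and $\sum_j|\alpha_j|^2\le q/40$, then $Z_i\le\frac q{10}\sum_{j\ne i}Z_j$ by the Cauchy--Schwarz inequality. In that case $T_i(\lambda)\ge y$ implies $\sum_{j\ne i}T_j(\lambda)\ge10y/q$.

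Let $a=\Pr(T_i(\lambda)\ge y)$. Apply Lemma \ref{optimal}(2) with $f_i$ the indicator of this event and $f_j=e^{T_j(\lambda)}$ for $j\ne i$. Together with balance, this gives
\[
\frac a{2(q+1)}\le e^{-3R}+e^{-10\theta y/q}a^\theta K^{q\theta}.
\]
If the first term on the right is the larger, then $a\le4(q+1)e^{-3y}$. Otherwise, since $\theta/(1-\theta)=(q-1)/2$, we get $a\le C(q,K)e^{-5(q-1)y/q}$.
\end{proof}

We first find $\lambda_0=\lambda_0(q)>0$ such that $\E e^{T_j(\lambda_0)}\le2$ for all $j$. The function $\max_j\E e^{T_j(\lambda)}$ is continuous and non-decreasing, and tends to $1$ as $\lambda\to0$. Suppose that it equals $2$ at $\lambda$, with the maximum attained at $j$. By Claim \ref{improve}, there is $y_0=y_0(q)$ such that the event $T_j(\lambda)>y_0$ contributes at most $\frac12$ to this expectation. Since $\E Z_j\le q+1$, we have
\[
2\le\tfrac12+1+e^{y_0}\lambda(q+1).
\]
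So $\lambda_0=e^{-y_0}/(2q+2)$ has the required property.

Since $T_i(2\lambda)\le2T_i(\lambda)$, Claim \ref{improve} turns a bound on $\max_j\E e^{T_j(\lambda)}$ into a bound on $\max_j\E e^{T_j(2\lambda)}$. Repeated doubling shows that, for every $\lambda>0$, this maximum is bounded in terms of $q$ and $\lambda$ alone. Therefore
\[
m(t)\le C(q,\lambda)\,e^{-\min\{\lambda t^2,R\}}.
\]
Take $c$ from Lemma \ref{tails} and $\lambda=10/(c^2\beta)$. Then $m(c\sqrt N)\le C(q,\beta)e^{-5L}$. As $\theta(q-1)/q\ge\frac12$, this contradicts Lemma \ref{tails}(2) when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuits}(2)]
Choose an integer $q'$ with $\log q'\ge\max\{100,10^6/\beta\}$, and define $q$ by $q+1=100(q'+1)$. Put $L'=10^4L$. Let $P$ be $1$-optimal on the given $q$-system. By (\ref{budget}), its flat has at least $e^{-2L}n$ elements, so we may assume that this flat has rank greater than $\beta L$. Fix a balanced scaling.

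If $\sum_i|\alpha_i|^2>q/40$, then at least $q'+1$ indices satisfy $|\alpha_i|\ge1/10$. Record a set $J$ of $q'+1$ such indices, and record non-zero approximations $a_i$ with $|\alpha_i/a_i-1|\le(L')^{-10}$ for $i\in J$. This can be done with $L^{O(1)}\le e^L$ possible records. By Lemma \ref{comparable}, some record $(J,(a_i))$ occurs with probability at least $e^{-16L}$.

Let $P'$ be $P$ conditioned on this record. From now on, $X$ has law $P'$, and $h$ refers to $P'$. Lemma \ref{optimal}(1) gives $\Phi_1(P')\ge-17L$, and so $h\ge\log n-18L$ by (\ref{budget}). Since each $\ent(X_i)$ is at most $\log n$, the average $h_J$ of $\ent(X_i)$ over $i\in J$ is at least $\log n-1800L$. Moreover,
\[
\sum_i\ent(X_i)-\ent(X)=2h-\log n-\Phi_1(P')\le\log n+17L.
\]
Let $Z$ be the subtuple of $X$ indexed by the complement of $J$. By subadditivity,
\[
\ent(X_J\mid Z)=\ent(X)-\ent(Z)\ge(q'+1)h_J-\log n-17L.
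\]
Consequently,
\[
\ent(X_J\mid Z)-\frac{q'-1}{q'+1}\sum_{i\in J}\ent(X_i\mid Z)-\log n\ge2h_J-2\log n-17L\ge-L'.
\]
So there is a value $z$ of $Z$ for which the conditional law of $X_J$ has $\Phi_1\ge-L'$.

The support of this conditional law is a $q'$-system in $M/z$ of codegree at most $e^L$. The images of the vectors $a_iu_i(x)$ modulo the span of $z$ form a scaling as in Lemma \ref{equal}, with $q'$ and $L'$ in place of $q$ and $L$. That lemma gives a flat of $M/z$ with at least $e^{-2(L')^2}n\ge e^{-L^3}n$ elements. Its closure in $M$ has rank at most $50L'/\log q'+q\le\beta L$.
\end{proof}

\section{Flats spanned by random points}

For the rest of the paper, $M$ is a spread rank-$(k+1)$ complex-representable matroid on $n$ points, and $\epsilon=k^{-10}$. Note that $n\ge k^{11}$, and that every proper flat of every contraction of $M$ has at most $\epsilon n$ elements.

Let $T=(x_1,\dots,x_k)$ consist of points chosen uniformly and independently. A tuple is \emph{independent} if its entries are distinct and form an independent set. Thus $T$ is independent with probability at least $1-k\epsilon$. A tuple is \emph{clean} if it is independent and its entries form a flat. Subtuples of clean tuples are clean. Let $\delta_s$ be the probability that $(x_1,\dots,x_s)$ is not clean. Theorem \ref{clean} follows once we show that $\delta_{k-1}=o(1)$.

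\begin{lemma}\label{early}
There are absolute constants $c,C>0$ such that $\psi(t)=C\exp(-t^c)$ satisfies
\[
\delta_{k-t}\le\psi(t)+k^{-5/2}\qquad\text{for }1\le t\le k.
\]
\end{lemma}

\begin{proof}
For $2\le s\le k$, write $(x_1,\dots,x_s)=(S,x,y)$. Let $\tau_s$ be the probability that $(S,x)$ and $(S,y)$ are clean but $(S,x,y)$ is not. The probability that $(S,x)$ and $(S,y)$ are not both clean is at most $\delta_{s-2}+2(\delta_{s-1}-\delta_{s-2})$. Hence
\begin{equation}\label{second}
\delta_s-2\delta_{s-1}+\delta_{s-2}\le\tau_s.
\end{equation}

Fix a clean $S$. In the event defining $\tau_s$, the parallel classes of $x$ and $y$ in $M/S$ are singletons, and either $x=y$ or their line in $M/S$ has a third point. On each line of the simplification of $M/S$ with at least three points, choose an idempotent Latin square $\circ$. Such squares exist in every order other than two. The triples $(a,b,a\circ b)$ with $a\ne b$ form a $2$-system of codegree $1$.

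By Theorem \ref{circuits}(1), if this system has at least $e^{-L}n^2$ tuples, where $L\ge1$, then either $e^{-20L/9}\le\epsilon$ or $CL^C\ge r(M/S)=k+3-s$. It follows that, for absolute constants $c',C'>0$,
\[
\tau_s\le\frac1n+k^{-9/2}+C'\exp\big(-(k+3-s)^{c'}\big).
\]
Since $\delta_0=\delta_1=0$, summing (\ref{second}) twice gives $\delta_s\le\sum_{j=2}^s(s-j+1)\tau_j$, and the lemma follows.
\end{proof}

\begin{corollary}\label{short}
For $1\le g\le k/2$, the probability that $T$ has a non-clean subtuple of length at most $g$ is at most $2\psi(\lfloor k/(2g)\rfloor)+2k^{-5/2}$.
\end{corollary}

\begin{proof}
Delete $t=\lfloor k/(2g)\rfloor$ randomly chosen entries of $T$. A given subtuple of length at most $g$ survives with probability at least $\frac12$. So the probability in question is at most $2\delta_{k-t}$.
\end{proof}

To control the last few steps in the construction of a hyperplane, we use the theorem of Szemer\'edi and Trotter \cite{ST}. The complex version is due to T\'oth \cite{Toth} and Zahl \cite{Zahl}, and it holds in every rank by generic projection.

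\begin{sztr}
For $j\ge2$, a complex-representable matroid with at most $n$ points has $O(n^2/j^3+n/j)$ lines with at least $j$ points.
\end{sztr}

\begin{lemma}\label{weighted}
Let $M'$ be a loopless complex-representable matroid with at most $n$ elements, whose lines have at most $\epsilon n$ elements each. Let $a,b\ge1$ and $J\ge2$. The number of ordered pairs of elements that lie in parallel classes of size at most $a$ and span a line with more than $b$ elements is
\[
O\big(a^2/J+a^2\epsilon+aJ/b\big)\,n^2.
\]
\end{lemma}

\begin{proof}
Summing the Szemer\'edi--Trotter bound over dyadic ranges, there are $O(1/J+\epsilon)n^2$ pairs of points on lines with at least $J$ points. Each accounts for at most $2a^2$ of the pairs being counted.

Consider the remaining pairs. A fixed element $z$ lies on the line of at most $2aJn$ of them. Indeed, some member of the pair is not parallel to $z$. That member determines the line, and then there are at most $aJ$ choices for the other. Each remaining pair is counted for more than $b$ elements $z$, so there are at most $2aJn^2/b$ such pairs.
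\end{proof}

\begin{lemma}\label{tight}
For every $\zeta>0$ there is $K$ such that, for all sufficiently large $k$, with probability at least $1-\zeta$ the tuple $T$ spans a hyperplane with at most $k+K$ points.
\end{lemma}

\begin{proof}
Choose $t\ge2$ with $t\psi(t-1)<\zeta/3$, and write $T=(S,y_1,\dots,y_t)$. By Lemma \ref{early}, for large $k$, with probability at least $1-\zeta/2$ the tuple $T$ is independent and every $(S,y_i)$ is clean.

For $1\le j\le t$, let $B_j(b)$ be the event that $(S,y_1,\dots,y_j)$ is independent, that $(S,y_i)$ is clean for all $i\le j$, and that the closure of $(S,y_1,\dots,y_j)$ has more than $b$ points outside $S$. It suffices to show that, for each $j\le t$ and $\zeta'>0$, there is $b$ with $\Pr(B_j(b))\le\zeta'$ for all large $k$. We use induction on $j$. The event $B_1(1)$ is empty.

Let $j\ge2$. Suppose that $B_j(a+b)$ holds, but that $B_{j-1}(a)$ fails, and also fails with $y_j$ in place of $y_{j-1}$. The matroid $M/(S,y_1,\dots,y_{j-2})$ has rank at least three and at most $a$ loops. In it, $y_{j-1}$ and $y_j$ lie in parallel classes of size at most $a$, and span a line with more than $b$ non-loops. Lemma \ref{weighted} gives
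\[
\Pr(B_j(a+b))\le2\Pr(B_{j-1}(a))+O\big(a^2/J+a^2\epsilon+aJ/b\big).
\]
Choose $a$, then $J$, then $b$, and finally $k$ sufficiently large.
\end{proof}

If $T$ is independent and $z$ is a point of its closure outside $T$, we say that $z$ \emph{uses} those entries of $T$ that lie in its fundamental circuit.

\begin{lemma}\label{medium}
Fix $K\ge1$ and $0<\gamma<\frac12$. The following event has probability $o(1)$: the tuple $T$ spans a hyperplane with at most $k+K$ points, one of which uses between $\gamma k$ and $(1-\gamma)k$ entries of $T$.
\end{lemma}

\begin{proof}
Suppose that the probability is at least $\zeta>0$ for arbitrarily large $k$. Put $\lambda=\log(2/\gamma)$, and take $q$ and $L_0$ from Theorem \ref{circuits}(2) with $\beta=1/(2\lambda)$. Fix an integer $t$ so large that $L=2\lambda t$ satisfies
\[
L\ge L_0,\qquad e^L\ge K,\qquad\zeta e^{-\lambda(q+t)}\ge e^{-L}.
\]

Write $T=(S,Y,Y')$, where $Y$ has length $q$ and $Y'$ has length $t$. The law of $T$ is invariant under permuting its entries. So, for large $k$, with probability at least $\zeta(\gamma/2)^{q+t}\ge e^{-L}$, the tuple $T$ spans a hyperplane with at most $k+K$ points, one of which uses every entry of $Y$ and no entry of $Y'$. Fix a value of $S$ for which the conditional probability is at least $e^{-L}$.

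For at least $e^{-L}n^q$ choices of $Y$, there is now a point $z$ such that $(z,Y)$ is a circuit of $M/S$ whose closure in $M/S$ has at most $q+K$ elements. Any $q$ elements of such a circuit determine its closure. Hence these circuits form a $q$-system of codegree at most $K$.

By Theorem \ref{circuits}(2), $M/S$ has a flat of rank at most $\beta L=t$ with at least $e^{-L^3}n$ elements. This flat is proper, because $r(M/S)=q+t+1$. Thus $e^{-L^3}\le k^{-10}$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clean}]
Let $0<\zeta<\frac12$, and take $K\ge1$ from Lemma \ref{tight}. Choose $0<\gamma\le\zeta/K$ with $2\psi(\lfloor1/(2\gamma)\rfloor)\le\zeta$. Apply Lemma \ref{tight}, Corollary \ref{short} with $g=\gamma k$, and Lemma \ref{medium}. With probability at least $1-2\zeta-o(1)$, the tuple $T$ spans a hyperplane with at most $K$ points outside $T$, each of which uses more than $(1-\gamma)k$ entries.

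In that event, all but at most $K\gamma k\le\zeta k$ entries of $T$ are used by every one of these points. Deleting such an entry leaves a clean tuple. Deleting a uniformly random entry therefore shows that $\delta_{k-1}\le3\zeta+o(1)$. Since $\zeta$ was arbitrary, $\delta_{k-1}=o(1)$.
\end{proof}

\section{Proof of the main theorem}

We treat the two fields together. Put $d=1$ for the Main Theorem and $d=2$ for Theorem \ref{complex}. In a simple rank-$3$ matroid representable over the relevant field, the average line-size is at most $d+2$. For $d=1$ this is Melchior's theorem \cite{Melchior}, and for $d=2$ it follows from Hirzebruch's inequality \cite{Hirzebruch}.

For $H\in\cH(M)$, let $\nu(H)=|H|-k$ be its nullity, and let $b(H)$ be its number of bases. Let $p_j$ be the probability that $T$ spans a hyperplane of nullity $j$. Write $B=n^k/k!$, so that $B=(1+o(1))\binom nk$. Since $b(H)\le\binom{k+\nu(H)}{k}$, we have
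\begin{equation}\label{count}
|\cH(M)|\ge B\sum_{j\ge0}p_j\binom{k+j}j^{-1}.
\end{equation}

\begin{lemma}\label{planar}
Along any sequence of spread matroids over the relevant field with $k\to\infty$, if $p_0+\dots+p_{d-1}\to0$, then $p_d\to1$.
\end{lemma}

\begin{proof}
Write $T=(S,x,y)$, and let $A_S$ be the set of points $z$ for which $(S,z)$ is clean. When $S$ is clean, $(M/S)|A_S$ is a simple matroid of rank at most three. Its lines $\ell$ satisfy
\[
\sum_\ell(|\ell|-d-2)\le n,
\]
since the sum is non-positive in rank three and has at most one term otherwise.

Put $\phi(u)=(u-d-2)/(u(u-1))$ for $u\ge2$, and note that $|\phi|\le1$. If $x$ and $y$ are distinct members of $A_S$, let $Y=\phi(|\ell|)$, where $\ell$ is their line in $(M/S)|A_S$. Otherwise let $Y=0$. The displayed inequality gives $\E Y\le1/n$.

We show that, with probability $1-o(1)$, the tuple $T$ spans a hyperplane $H$ with $H\setminus S\subseteq A_S$. By Lemma \ref{tight} and the bound $\delta_{k-2}\le\delta_{k-1}=o(1)$, it is enough to fix $K$ and consider tuples for which $S$ is clean and $\nu(H)\le K$. If some $z\in H\setminus S$ is not in $A_S$, extend $(S,z)$ to an ordered basis $(S,z,z')$ of $H$. The first $k-1$ entries of this basis do not form a clean tuple, and the basis arises from at most $(K+2)^2$ tuples $T$. So this happens with probability at most $(K+2)^2\delta_{k-1}=o(1)$.

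Thus $Y=\phi(\nu(H)+2)$ with probability $1-o(1)$, and hence
\[
\sum_{j\ge0}p_j\frac{j-d}{(j+1)(j+2)}\le o(1).
\]
The negative terms tend to zero by hypothesis, so $p_j\to0$ for each fixed $j>d$. Lemma \ref{tight} now gives $p_d\to1$.
\end{proof}

To bound the average, we must also control the hyperplanes that a random tuple is unlikely to span.

\begin{lemma}\label{excess}
For $j\in\{0,1,2\}$,
\[
\sum_{H\in\cH(M)}\max\{\nu(H)-j,0\}=O\big(k^{-3(j+1)/4}\big)B.
\]
\end{lemma}

\begin{proof}
Let $g=\lfloor k^{3/4}\rfloor$. Suppose first that $H$ contains a circuit with at most $g$ elements, and let $F$ be the closure of that circuit. A loopless matroid of nullity $\nu$ has at least $\nu+1$ bases. Apply this to $M|F$ and to $(M|H)/F$, whose nullities sum to $\nu(H)$. We find that more than $\nu(H)$ bases of $H$ contain a basis of $F$, and a basis of $F$ is not clean. By Corollary \ref{short}, the sum of $\nu(H)$ over these hyperplanes is $O(k^{-5/2})B$.

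Now suppose that every circuit in $H$ has more than $g$ elements, and let $\nu=\nu(H)>j$. Obtain a basis by deleting $\nu$ elements in turn, each of which lies in a circuit when it is deleted. While the nullity is $i\ge1$, the union of the circuits has nullity $i$ and rank at least $g$, so there are at least $g+i$ choices. Therefore $b(H)\ge\binom{g+\nu}\nu$.

For $g\ge4$, the ratio $(\nu-j)/\binom{g+\nu}\nu$ is non-increasing in $\nu\ge j+1$. Hence
\[
\nu(H)-j\le(j+1)!\,g^{-j-1}\,b(H).
\]
Since $\sum_Hb(H)\le B$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem and Theorem \ref{complex}]
We first show that
\begin{equation}\label{lower}
|\cH(M)|\ge(1-o(1))\,B\binom{k+d}d^{-1}.
\end{equation}
Otherwise (\ref{lower}) fails by a constant factor along a sequence with $k\to\infty$, and we may assume that $p_0+\dots+p_{d-1}$ converges along it. If the limit is positive, then (\ref{count}) gives $|\cH(M)|=\Omega(Bk^{1-d})$. If the limit is zero, then $p_d\to1$ by Lemma \ref{planar}, and we use the term $j=d$ in (\ref{count}). In either case (\ref{lower}) holds along the sequence, a contradiction. This proves both lower bounds on the number of hyperplanes.

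Dividing the bound of Lemma \ref{excess} for $j=d$ by (\ref{lower}), we obtain
\[
\frac1{|\cH(M)|}\sum_{H\in\cH(M)}|H|\le k+d+O\big(k^{(d-3)/4}\big).
\]
This gives both upper bounds on the average hyperplane-size.

Finally, suppose that $M$ is real-representable and has average hyperplane-size at least $k+\alpha$. By (\ref{count}) and Lemma \ref{excess} with $j=0$,
\[
\alpha p_0B\le\alpha|\cH(M)|\le\sum_{H\in\cH(M)}\nu(H)=O(k^{-3/4})B.
\]
Thus $p_0\to0$, and Lemma \ref{planar} gives $p_1\to1$.
\end{proof}

\end{document}
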